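\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{definition}{Definition}

\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\CC}{{\mathbb C}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Gal}{Gal}

\begin{document}

\title[Ovals are not integrable in codimension one]{Algebraic ovals in even-dimensional spaces are not integrable even in codimension one}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
By a theorem of Vassiliev, the volume cut off by a hyperplane from a smooth body in $\R^n$, $n$ even, is not an algebraic function of the hyperplane. We prove that if the boundary is semialgebraic, then this volume is not algebraic on any hypersurface in the space of hyperplanes that sweeps the body. For plane domains and for bodies of positive curvature it is not algebraic even on a sweeping curve. For any convex or analytic smooth body, the directions in which the volume depends algebraically on the distance form a set of codimension at least two. These bounds are sharp. We also give a criterion for local algebraicity; it shows that the Euler characteristic of the section vanishes in every lacuna.
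\end{abstract}

\maketitle

\section{Introduction}

Lemma XXVIII in Book 1 of Newton's {\em Principia} \cite{Newton} says that the area of a segment of a smooth plane oval is not an algebraic function of the secant line. The volume of a spherical segment in $\R^3$, on the other hand, is algebraic, as Archimedes knew.

Arnold asked what happens in other dimensions (\cite{Arprob}, problems 1987-14, 1988-13, 1990-27). Vassiliev \cite{V15} settled the even-dimensional case: there the volume function of a bounded domain with smooth boundary is never algebraic. Shan \cite{Shan} has recently shown that in odd dimensions ellipsoids are the only smooth convex bodies for which it is algebraic. Related questions are surveyed in \cite{ABKVY}.

Vassiliev's theorem excludes an algebraic relation holding on the whole $n$-dimensional space of hyperplanes. We show that such a relation is impossible on much smaller families of hyperplanes, and find the exact dimension at which it becomes possible. In place of the global reflection group of \cite{V15}, the proofs use traces of algebraic functions and weights of vanishing cycles.

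\subsection{Definitions and main theorems}

A {\em smooth body} is a non-empty compact $n$-dimensional submanifold $D\subset\R^n$ with $C^\infty$ boundary; it need not be convex or connected. A point $(\xi,t)$ of $P=S^{n-1}\times\R$ stands for the half-space $\{\xi\cdot x\le t\}$, bounded by the hyperplane $X(\xi,t)$. The {\em volume function} is
$$V(\xi,t)=\vol\,(D\cap\{\xi\cdot x\le t\}).$$
As usual, {\em Nash} means real analytic and semialgebraic.

\begin{definition}
A {\em sweeping family} for $D$ is a connected Nash submanifold $S\subset P$ containing a half-space disjoint from $D$ and a half-space whose interior contains $D$. The body $D$ is {\em integrable along} $S$ if $Q(\xi,t,V(\xi,t))=0$ on $S$ for some polynomial $Q$ not vanishing identically on $S\times\R$.
\end{definition}

In these terms, the theorem of \cite{V15} says that $S=P$ is impossible for even $n$.

\begin{theorem}\label{mainth}
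Let $n$ be even, and let a smooth body $D\subset\R^n$ be integrable along a sweeping family $S$.

1. If $\partial D$ is semialgebraic, then $\dim S\le n-2$. Moreover, $n\ge4$ and $\partial D$ has parabolic points.

2. In any case $\dim S\le n-1$.

The first bound is attained by a convex body for every even $n\ge4$, and the second is attained for every even $n$.
\end{theorem}

For parallel hyperplanes nothing needs to be assumed about the dependence on the direction. Call a function $v$ of one real variable {\em algebraic} if $Q(s,v(s))\equiv0$ for a non-zero polynomial $Q$. Denote by $E(D)$ the set of all $\xi\in S^{n-1}$ for which $V(\xi,\cdot)$ is algebraic on $\R$.

\begin{theorem}\label{direc}
Let $n$ be even and $D\subset\R^n$ a smooth body.

1. If $D$ is convex or $\partial D$ is real analytic, then the Hausdorff dimension of $E(D)$ is at most $n-3$; for $n=2$ this set is empty.

2. In any case the Hausdorff dimension of $E(D)$ is at most $n-2$.

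The first bound is attained for every even $n\ge4$, and the second for every even $n$.
\end{theorem}

Both theorems rest on a statement about a single curve of hyperplanes. A {\em sweep} is a Nash map $s\mapsto(\xi(s),t(s))$ from $[0,1]$ to $P$ which starts at a half-space disjoint from $D$ and ends at one whose interior contains $D$. Put $f_s(x)=\xi(s)\cdot x-t(s)$. A tangency of the hyperplane $\{f_s=0\}$ with $\partial D$ is {\em simple} if the corresponding critical point of $f_s|_{\partial D}$ is of type $A_k$, $D_k$, $E_6$, $E_7$ or $E_8$.

\begin{theorem}\label{curve}
Let $n$ be even and $D\subset\R^n$ a smooth body. Consider a sweep whose hyperplanes are tangent to $\partial D$ for only finitely many $s$, all tangencies being simple. Suppose that either

$(a)$ $\partial f_s(x)/\partial s\ne0$ whenever $\{f_s=0\}$ is tangent to $\partial D$ at $x$, or

$(b)$ $\partial D$ is semialgebraic.

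\noindent Then the function $V(s)=V(\xi(s),t(s))$ is not algebraic.
\end{theorem}

The last theorem concerns families that do not sweep the body. A {\em lacuna} is a component of the set of hyperplanes transversal to $\partial D$ on which $V$ is algebraic \cite{V18}. For semialgebraic $\partial D$, let $\bar N$ be a resolution of its complex projective closure, as in \S\ref{weights}. Given $\xi$, let $\bar N_t\subset\bar N$ be the preimage of the projective closure of the complex hyperplane $\xi\cdot x=t$.

\begin{theorem}\label{local}
Let $n$ be even and $D\subset \R^n$ a smooth body with semialgebraic boundary. For almost every $\xi$, and every open interval $I$ free of critical values of $\xi\cdot x$ on $\partial D$, the following conditions are equivalent:

1. $V(\xi,\cdot)$ is algebraic on $I$;

2. $V(\xi,\cdot)$ is a polynomial on $I$;

3. for generic $t\in I$ the cycle $\partial(D\cap X(\xi,t))$ is zero in $H_{n-2}(\bar N_t;\Q)$.

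\noindent They imply that the Euler characteristic $\chi(D\cap X(\xi,t))$ is zero for $t\in I$. In particular, $\chi(D\cap X)=0$ for every hyperplane $X$ in a lacuna, and for $n=2$ no line in a lacuna meets $D$.
\end{theorem}

\begin{remark}
1. For a semialgebraic boundary and a generic pencil of parallel hyperplanes, Theorem \ref{curve} is contained in Vassiliev's proof, see \cite{V15} and \cite[\S2]{ABKVY}. Case $(a)$ removes the semialgebraicity. Case $(b)$ admits sweeps that touch the dual hypersurface. Along such a sweep the local monodromy at the tangencies can be trivial, so that no reflections are available. We retain Vassiliev's idea of decomposing the whole body into vanishing cycles.

2. The sweeping condition cannot be dropped from Theorem \ref{mainth}: for a ball centered at the origin, $V$ is constant on the hypersurfaces $t=\mathrm{const}$. We do not know whether the bound $n-2$ in that theorem holds for all analytic boundaries.

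3. Vassiliev proved in \cite{V18} that in a lacuna the real section is orthogonal to all vanishing cycles, and that for even $n$ two adjacent components cannot both be lacunas. The proof of Theorem \ref{local} starts from his argument. Its use of semisimplicity and of cycles near infinity follows Shan's treatment \cite{Shan} of odd-dimensional convex bodies. Non-trivial lacunas do exist for $n\ge4$: they occur for certain neighborhoods of even-dimensional spheres\footnote{We follow the original statement in \cite{V19}; the survey \cite{ABKVY} quotes it with a different parity condition.} \cite{V18}, \cite{V19}. The sections there are products of an odd-dimensional sphere and a ball, in agreement with Theorem \ref{local}.
\end{remark}

\section{Two extremal examples}

These examples prove all the sharpness statements of Theorems \ref{mainth} and \ref{direc}.

\subsection{A convex algebraic body}

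For even $n\ge4$ let
$$D=\{(z,y_1,y_2)\in\R^{n-2}\times\R^2:\ |z|^2+y_1^4+y_2^4\le1\}.$$
For a unit vector $\xi\in\R^{n-2}$ and $|t|<1$, rescaling the coordinates shows that the volume $\partial V/\partial t$ of the section equals
$$c\,(1-t^2)^{\frac{n-3}2+\frac14+\frac14}=c\,(1-t^2)^{\frac{n-2}2}.$$
This is a polynomial in $t$, independent of $\xi$. Hence $E(D)\supset S^{n-3}$, and $D$ is integrable along the $(n-2)$-dimensional sweeping family $S^{n-3}\times\R$.

The tangencies here belong to the class $X_9$, one of the three least degenerate non-simple classes. So the simplicity condition in Theorem \ref{curve} is essential.

\subsection{A non-analytic body}

Let $n\ge2$ be even. Put $w(r)=\min(1,\sqrt{2-r})$ and $\varphi(u)=\mathrm{sign}(u)\,e^{-1/u^2}$. Choose a continuous function $h$ on $[0,2]$ which is $C^\infty$ for $r\ne1$, constant near $0$ and near $2$, and inverse to $u\mapsto1+\varphi(u)$ near $r=1$. Let
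$$D=\{(z,y)\in\R^{n-1}\times\R:\ |z|\le2,\ |y-h(|z|)|\le w(|z|)\}.$$
The smoothness of $\partial D$ needs checking only at $r=|z|=1$. There its two meridian arcs are
$$r=1+\varphi(u),\qquad y=u\pm w(1+\varphi(u)).$$
Since $\varphi$ is flat at $0$, the function $w(1+\varphi(u))-1$ is $C^\infty$ and flat at $0$. So both arcs are regular $C^\infty$ curves.

For a unit vector $\xi\in\R^{n-1}$ the shift $h$ does not affect $V(\xi,t)$. For $|t|<2$ we get $\partial V/\partial t=2w(|t|)$ if $n=2$, and
$$\frac{\partial V}{\partial t}=c\int_{|t|}^2w(r)\,(r^2-t^2)^{\frac{n-4}2}\,r\,dr$$
if $n\ge4$. The ring of polynomials in $\sqrt{2-r}$ is closed under integration over $r$. Therefore $V$ is a polynomial in $\sqrt{2-|t|}$ between any two consecutive integers in $[-2,2]$. Hence $E(D)\supset S^{n-2}$, and $D$ is integrable along (a component of) $S^{n-2}\times\R$.

\section{Proof of Theorem \ref{curve}}

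From now on $m=n-1=2p+1$, and $M=\partial D$ carries the boundary orientation. Consider the $m$-form
$$\omega_s=f_s\cdot\iota_{\xi(s)}(dx_1\wedge\dots\wedge dx_n).$$
It vanishes on $\{f_s=0\}$, and its differential is the volume form. By Stokes' theorem,
\begin{equation}\label{stokes}
V(s)=\int_{M\cap\{f_s\le0\}}\omega_s,\qquad \vol D=\int_M\omega_s .
\end{equation}

\subsection{On simple singularities}

We need the following known facts, see \cite{AGV}. The last one is a case of a theorem of Malgrange \cite{Mal}.

\begin{prop}\label{simple}
Consider a simple singularity in an odd number $m$ of variables, in its quasihomogeneous normal form.

1. It has a miniversal deformation $F(y,\lambda)$ obtained by adding monomials of lower weight. The hypersurfaces $Y_\lambda=\{F(\cdot,\lambda)=0\}\subset\CC^m$ have only isolated singularities, and their family is topologically trivial at infinity. For small $\lambda$, the inclusion of a Milnor ball $B$ induces an isomorphism
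$$H_m(B,B\cap Y_\lambda)\to H_m(\CC^m,Y_\lambda)\simeq\tilde H_{m-1}(Y_\lambda).$$

2. For generic $\lambda$ the intersection form on $\tilde H_{m-1}(Y_\lambda)$ is definite, and the monodromy group is a finite Weyl group acting absolutely irreducibly. The classical monodromy operator is a Coxeter element; it has finite order and no eigenvalue $1$.

3. Let $g$ be a real form of the singularity, with critical value $0$, and $\eta$ a smooth $m$-form supported near the critical point. As $\theta\to\pm\infty$, the integral $\int e^{i\theta g}\eta$ has an asymptotic expansion $\sum c^\pm_\alpha|\theta|^{-\alpha}$, where $\alpha>0$ and $e^{2\pi i\alpha}$ is an eigenvalue of the classical monodromy. In particular, no $\alpha$ is an integer.
\end{prop}

\subsection{Traces: case $(a)$}

We say that a function $v$ is {\em balanced} at $s_0$ if for every $K$ it can be written near $s_0$ as
\begin{equation}\label{bal}
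v(s)=q(s)+\sum_\alpha\big(a_\alpha(s-s_0)_+^\alpha+b_\alpha(s_0-s)_+^\alpha\big)+O(|s-s_0|^K),
\end{equation}
where $q$ is a polynomial, the sum is finite, and all $\alpha$ are positive non-integers. Thus the integer powers in the expansions of $v$ on the two sides of $s_0$ agree.

\begin{lemma}\label{trace}
Let $v$ be a continuous algebraic function on $[0,1]$, balanced at all interior points and constant near each endpoint. Then $v(0)=v(1)$.
\end{lemma}

\begin{proof}
For an element $u$ algebraic over $\CC(s)$, let $\tr u\in\CC(s)$ be the arithmetic mean of the roots of its minimal polynomial. This operation is $\CC$-linear. It is invariant under field automorphisms over $\CC(s)$ and under analytic continuation.

Finitely many points $s_1<\dots<s_r$ divide $[0,1]$ into intervals on which $v$ coincides with analytic algebraic functions $v_0,\dots,v_r$. Expand $v_j$ in a Puiseux series in $(s-s_j)^{1/d}$. Multiplying this variable by the $d$-th roots of unity gives $d$ conjugates of $v_j$, and their mean is the part of the series with integer exponents. So this part is algebraic and has the same trace as $v_j$. The same holds for the expansion of $v_{j-1}$ in powers of $s_j-s$. By (\ref{bal}) the two integer parts coincide, so $\tr v_{j-1}=\tr v_j$. Hence $v(0)=\tr v_0=\tr v_r=v(1)$.
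\end{proof}

\begin{lemma}\label{isbal}
In case $(a)$ the function $V(s)$ is balanced at every $s_0\in(0,1)$.
\end{lemma}

\begin{proof}
Split the first integral in (\ref{stokes}) by a fine partition of unity on $M$. The pieces supported away from the tangency points of $\{f_{s_0}=0\}$ are smooth in $s$ near $s_0$.

Near a tangency point, condition $(a)$ allows us to solve the equation $f_s(x)=0$ in the form $s-s_0=g(x)$. The function $g$ is $f_{s_0}|_M$ times a non-vanishing factor, so its critical point is simple. Reversing the direction of $s$ if necessary, we write the corresponding piece as $\int_{g\le s-s_0}\eta_s$, where the form $\eta_s$ depends smoothly on $s$. After a Taylor expansion of $\eta_s$ in $s-s_0$, it is enough to show that $W(u)=\int_{g\le u}\eta$ is balanced at $0$ for a fixed $\eta$.

The Fourier transform of the measure $dW$ is $\int e^{i\theta g}\eta$, described in Proposition \ref{simple}.3. For $\theta\neq0$ the Fourier transforms of $(\pm u)_+^{\alpha-1}$ are
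$$\Gamma(\alpha)\,e^{\pm i\pi\alpha\,\mathrm{sign}(\theta)/2}\,|\theta|^{-\alpha}.$$
Since $\sin\pi\alpha\ne0$, a linear combination of the two has any prescribed pair of coefficients $c_\alpha^\pm$. Subtract from $dW$ finitely many such combinations, multiplied by a cutoff function equal to $1$ near $0$. In this way we make the Fourier transform decay as any given power of $|\theta|$, and hence the remainder as smooth as we please. Integration gives (\ref{bal}).
\end{proof}

Since $V(0)=0$ and $V(1)=\vol D>0$, these two lemmas prove case $(a)$.

\subsection{Weights: case $(b)$}\label{weights}

A semialgebraic $C^\infty$ manifold is analytic \cite[\S8.1]{BCR}. Let $A\subset\CC^n$ be the Zariski closure of $M$. The complexification of any germ of $M$ is a smooth local branch of $A$, so $M$ lifts to the smooth locus of the normalization of $A$. Resolve the normalized projective closure of $A$ without changing this locus. We obtain a smooth projective variety $\bar N$ of dimension $m$, possibly disconnected, with a map to $\CC P^n$. We may assume that the preimage $N_\infty$ of the hyperplane at infinity has normal crossings. Put $N=\bar N\setminus N_\infty$. We regard $M$ as a submanifold of $N$, and pull back functions and forms from $\CC^n$ to $N$ without change of notation.

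The segment $[0,1]$ lifts to an arc in a smooth irreducible complex affine curve $Z$ on which $s$, $\xi(s)$ and $t(s)$ are regular functions. So $f_z$ and $\omega_z$ are defined for all $z\in Z$. Let $N_z=\{f_z=0\}\subset N$. Over a Zariski open set $U\subset Z$ the pairs $(N,N_z)$ form a locally trivial bundle, and the groups $H_m(N,N_z;\Q)$ form a local system. The form $\omega_z$ is closed on $N$ and vanishes on $N_z$. Its integrals over flat sections of this system are therefore well defined, and they are holomorphic in $z$.

Remove from $U$ the points of the arc at which the hyperplane is tangent to $M$. Shortening the arc slightly, we may assume that its endpoints lie in $U$. Let $s_1<\dots<s_r$ be its points outside $U$. Follow the arc, bypassing these points by small half-circles, and use this path to identify all our homology groups with the group $H$ at $s=0$.

Let $\Gamma_j\in H$ be the class of $M\cap\{f_s\le0\}$ for $s$ slightly greater than $s_j$, and put $\Gamma_0=0$. Then $\Gamma_r=[M]$, so
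\begin{equation}\label{sum}
[M]=\Delta_1+\dots+\Delta_r,\qquad\mbox{where }\ \Delta_j=\Gamma_j-\Gamma_{j-1}.
\end{equation}
For each point $x\in M$ at which $\{f_{s_j}=0\}$ is tangent to $M$, take a Milnor ball $B_x\subset N$ and the local group
\begin{equation}\label{loc}
H_m(B_x,B_x\cap N_{s_j+\varepsilon};\Q),
\end{equation}
where $\varepsilon>0$ is small. Denote by $E_j\subset H$ the sum of the images of these groups.

\begin{lemma}[cf. \cite{V15}]\label{jump}
$\Delta_j\in E_j$.
\end{lemma}

\begin{proof}
Let $B$ be the union of the balls $B_x$. Outside $B$ the hyperplane $\{f_{s_j}=0\}$ is transversal to $M$, and $N_{s_j}$ is transversal to $\partial B$. Hence near $(M\setminus B)\cup\partial B$ the family $(N,N_z)$ is trivial over a whole disc centered at $s_j$. The trivialization can be chosen to preserve $\partial B$, and to preserve $M$ for real $z$. The transport along the half-circle is realized by an isotopy that extends this trivialization inside $B$. It takes the chain representing $\Gamma_{j-1}$ to a chain which agrees outside $B$ with the one representing $\Gamma_j$. Their difference is a relative cycle in $B$.
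\end{proof}

The main step is the following statement, in which no integrals appear.

\begin{prop}\label{key}
Let $\pi$ be a subgroup of finite index in $\pi_1(U)$, and let $L\subset H$ be spanned by all elements $g\Delta_j-\Delta_j$ with $g\in\pi$, $1\le j\le r$. Then $[M]\in L$.
\end{prop}

Case $(b)$ follows at once. If $V(s)$ is algebraic, then by (\ref{stokes}) all germs $\int_{\Gamma_j}\omega_z$, and hence all germs $\int_{\Delta_j}\omega_z$, are algebraic. So they are fixed by a subgroup $\pi$ of finite index. Then the integral of $\omega_z$ over any element of $L$ is zero, whereas its integral over $[M]$ is $\vol D>0$.

To prove Proposition \ref{key}, replace $U$ by the finite covering corresponding to $\pi$, replace $Z$ by the corresponding ramified covering, and lift our path. Thus we may assume that $\pi=\pi_1(U)$. Choose a finitely generated field $k\subset\CC$ over which all our varieties, maps and marked points are defined; we shall enlarge it when necessary. Let $G$ be the absolute Galois group of $k(U)$, and $G_0$ the kernel of the surjection $G\to\Gal(\bar k/k)$. Fix a prime $\ell$, and let $\kappa$ be the $\ell$-adic cyclotomic character, which is trivial on $G_0$. Comparison with \'etale cohomology makes $H_\ell=H\otimes\Q_\ell$ a continuous representation of $G$. We use three standard facts about it.

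\smallskip
(G1) The image of $G_0$ in $GL(H_\ell)$ is the closure of the image of $\pi_1(U)$.

(G2) The map $H_m(N;\Q_\ell)\to H_\ell$ is $G$-equivariant, and the character $\kappa^p$ is not a subquotient of $H_m(N;\Q_\ell)$. Indeed, by Deligne's theorem \cite[\S3.3]{Weil2} the $m$-th cohomology of a smooth variety has weights $\ge m$, while $\Q_\ell(-p)$ has weight $2p=m-1$.

(G3) The path to the puncture $s_j$ determines a decomposition group $G_j\subset G$ with open image in $\Gal(\bar k/k)$. The group (\ref{loc}), tensored with $\Q_\ell$, is dual to a stalk of nearby cycles \cite[XIII, XIV]{SGA7}. It therefore carries an action of $G_j$ which depends only on the \'etale germ of the family of pairs at $(x,s_j)$, and its map to $H_\ell$ is $G_j$-equivariant.

\begin{lemma}\label{tate}
An open subgroup $G_j'\subset G_j$ acts on $E_j\otimes\Q_\ell$ by the character $\kappa^p$.
\end{lemma}

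\begin{proof}
The deformation of Proposition \ref{simple}.1 is versal also in the \'etale sense \cite{Elkik}. So the \'etale germ of our family at $(x,s_j)$ is induced from the family $(\CC^m,Y_\lambda)$ by a map $z\mapsto\lambda(z)$. By (G3) and Proposition \ref{simple}.1 it suffices to prove the following claim: for every scheme-theoretic point $\lambda$ of the base of the deformation over $k$, an open subgroup of the Galois group of its residue field acts on $\tilde H_{2p}(Y_\lambda;\Q_\ell)$ by $\kappa^p$.

Let first $\lambda$ be the generic point. The Galois group normalizes the geometric monodromy group. The latter is finite, so an open subgroup centralizes it. By absolute irreducibility this subgroup acts by scalars. It also respects the intersection form, which is non-zero and takes values in $\Q_\ell(2p)$. So the scalars are $\pm\kappa^p$, and they equal $\kappa^p$ on a subgroup of index at most two.

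Since the family is trivial at infinity, the cohomology groups of all $Y_\lambda$ are the stalks of one constructible sheaf. Hence for any other point $\lambda$ there is a specialization map from the generic group $\tilde H_{2p}$ to $\tilde H_{2p}(Y_\lambda)$, equivariant under a decomposition group at $\lambda$. This map is onto, because $Y_\lambda$ has isolated singularities and so is obtained, up to homotopy, from a nearby smooth fiber by attaching $(2p+1)$-cells. The claim follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
After a finite extension of $k$, each $G_j'$ maps onto $\Gal(\bar k/k)$, so that $G=G_0G_j'$ for every $j$. By (G1), $L\otimes\Q_\ell$ is the sum of the $G_0$-invariant spaces
$$L_j=\mathrm{span}\{g\Delta_j-\Delta_j:\ g\in G_0\}.$$
For $d\in G_j'$ and $g\in G_0$, Lemmas \ref{jump} and \ref{tate} give
$$d\,(g-1)\Delta_j=\kappa^p(d)\,(dgd^{-1}-1)\Delta_j\in L_j.$$
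So $L_j$ is $G$-invariant, and $G$ acts on $(H/L)\otimes\Q_\ell$.

In this quotient $\Delta_j$ is fixed by $G_0$, and $G_j'$ acts on it by $\kappa^p$. Thus the {\em whole} group $G$ acts on each $\Delta_j$ by $\kappa^p$, and by (\ref{sum}) it acts in the same way on $[M]$. But $[M]$ comes from $H_m(N;\Q_\ell)$. By (G2) its class in the quotient is zero.
\end{proof}

This completes the proof of Theorem \ref{curve}.

\section{Proofs of the dimension bounds}

\subsection{Degenerate tangencies}

Let $\xi_x$ be the exterior unit normal at $x\in M$. The set $T\subset P$ of half-spaces bounded by tangent hyperplanes is the image of the map
$$\tau:M\times\{\pm1\}\to P,\qquad \tau(x,\pm1)=\pm(\xi_x,\ \xi_x\cdot x).$$
The rank of $d\tau$ equals that of the second fundamental form at $x$, and the image of $d\tau$ lies in the hyperplane
\begin{equation}\label{contact}
\{dt=x\cdot d\xi\}.
\end{equation}
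We use Federer's form of Sard's theorem \cite[3.4.3]{Fed}: a $C^\infty$ map takes the set where its rank is at most $r$ to a set of Hausdorff dimension at most $r$.

\begin{lemma}\label{bad}
Let $M$ be analytic. Then there is a set $\Sigma\subset T$ of dimension at most $n-3$ $($empty if $n=2)$ such that all tangencies of the hyperplanes from $T\setminus\Sigma$ are of type $A_k$. If $M$ is semialgebraic, so is $\Sigma$.
\end{lemma}

\begin{proof}
Let $\Sigma$ consist of the images of the points of corank $\ge2$, and of the points over which the fiber of $\tau$ has positive dimension. The first part has dimension $\le n-3$ by Federer's theorem. Every component of $M$ has a non-parabolic point, for example one farthest from the origin. So the parabolic points form an analytic set of dimension $\le n-2$. Any arc in a fiber of $\tau$ lies in this set. By the fiber dimension formula for subanalytic maps, the second part of $\Sigma$ also has dimension $\le n-3$.

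At a point of corank one the height function has the form $\sum\pm y_i^2+g(z)$ in suitable analytic coordinates. If this point is not of type $A_k$, then $g$ is constant, and the $z$-axis lies in a fiber of $\tau$.
\end{proof}

\subsection{Proof of Theorem \ref{mainth}}

Any path in a Nash manifold can be approximated by a Nash path: approximate it by a polynomial one and apply a Nash tubular retraction \cite[\S8.9]{BCR}. For smooth paths this works in the $C^1$ topology. We shall always start our sweeps at a generic point of $S$, so that $Q(\xi,t,\cdot)\not\equiv0$ there. Then $V(s)$ is algebraic, and it remains to find a sweep in $S$ to which Theorem \ref{curve} applies.

Suppose that $\dim S=n$. By the transversality theorem there is a sweep in $S$ transversal to the map $\tau$. It meets $T$ finitely many times. At every tangency point $d\tau$ has rank $n-1$, so the tangency is Morse, and the velocity of the sweep does not lie in (\ref{contact}), which is condition $(a)$. This proves statement 2.

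Now let $M$ be semialgebraic and $\dim S=n-1$. We claim that
$$\dim(S\cap T)\le n-2.$$
Write the tangent space of $S$ at $(\xi,t)$ as $\{c\,dt=v\cdot d\xi\}$ with $v\perp\xi$, and consider the envelope map
$$e:S\to\R P^n,\qquad e(\xi,t)=(c:v+ct\xi).$$
It is analytic, and $e(\xi,t)$ lies in the projective closure of $X(\xi,t)$. Suppose that $T$ contains an open part of $S$. The image of the parabolic points has dimension $\le n-2$, so a smaller open part of $S$ is a sheet of $T$ parametrized regularly by $\tau$. By (\ref{contact}), $e$ maps this part into $M$. Since $S$ is connected and $M$ is a closed analytic submanifold of $\R P^n$, we get $e(S)\subset M$. Then every hyperplane of $S$ meets $D$, which is false. The claim is proved.

The closure $\bar\Sigma$ meets $S$ in codimension at least two, so $S\setminus\bar\Sigma$ is connected. Take a sweep in it starting outside the Zariski closure of $S\cap T$. Being analytic, it meets $T$ only finitely many times, and all its tangencies are simple by Lemma \ref{bad}. This contradicts Theorem \ref{curve}$(b)$. Thus $\dim S\le n-2$. As $\dim S\ge1$, we have $n\ge4$.

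Finally, suppose that $M$ has no parabolic points. Then each of its components bounds a convex body with analytic support function, and $T$ is a finite union of graphs of analytic functions on $S^{n-1}$. Any sweep in $S$ meets $T$ finitely many times and has only Morse tangencies, again contradicting Theorem \ref{curve}$(b)$. \hfill$\Box$

\subsection{Proof of Theorem \ref{direc}}

A parallel pencil satisfies condition $(a)$. Hence $\xi\notin E(D)$ whenever $\xi\cdot x$ has only simple critical points on $M$. Statement 2 now follows from Federer's theorem, and the analytic case of statement 1 from Lemma \ref{bad}.

Let $D$ be convex. By Federer's theorem it suffices to show that $\xi\notin E(D)$ if all critical points of $\xi\cdot x$ on $M$ have corank $\le1$. We may assume that one of them is not of type $A_k$, that it lies in the face where $\xi\cdot x$ is minimal, and that the minimum is $0$. This face is a point or a segment.

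Near the face, $M$ is the graph of a smooth function $f(y,z)\ge0$, where $(y,z)\in\R^{2p}\times\R$ and the $z$-axis is the kernel of the Hessian. The zero set of $f$ is $\{0\}\times[a,b]$, $a\le b$, and $\partial_y^2f$ is positive definite along it. The function $g(z)=\min_yf(y,z)$ is smooth and vanishes exactly on $[a,b]$. It is flat at $a$ and $b$; for $a=b$ this is because the point is not of type $A_k$.

By the Morse lemma with a parameter, for small $u>0$ the volume of $\{y:f(y,z)\le g(z)+u\}$ is $u^p(\rho(z)+O(\sqrt u))$, with $\rho$ continuous and positive. Hence, as $t\to+0$,
$$t^{-p}\,\frac{\partial V}{\partial t}=\int_a^b\rho\,dz+R(t)+O(\sqrt t),\qquad R(t)=\int_{0<g\le t}(1-g/t)^p\rho\,dz .$$
Clearly $R(t)\to0$. On the other hand, $R(t)$ is at least a positive constant times the length of $\{0<g\le t/2\}$. By flatness it decays more slowly than any positive power of $t$. So $\partial V/\partial t$ has no Puiseux expansion at $0$, and $V(\xi,\cdot)$ is not algebraic. \hfill$\Box$

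\section{Lacunas: proof of Theorem \ref{local}}

We apply the constructions of \S\ref{weights} to the pencil $\xi\cdot x=t$. Let $N^\circ\subset N$ be the preimage of the set of smooth non-parabolic points of $A$. Each irreducible component of $A$ contains a component of $M$, so $N^\circ$ is dense in $N$.

Suppose that all critical points $x_j$ of $\xi\cdot x$ on $M$ lie in $N^\circ$. Then each group (\ref{loc}) is generated by a thimble $\Lambda_j$, whose boundary is a vanishing cycle $\delta_j$. Put $\Phi_j(t)=\int_{\Lambda_j}\omega_t$. By Lemma \ref{jump}, the class of $M\cap\{\xi\cdot x\le t\}$ is a linear combination of the $\Lambda_j$.

\begin{lemma}\label{generic}
For almost every $\xi\in S^{n-1}$ the following hold.

1. All fibers $\bar N_t$, $t\in\CC$, are transversal to the strata of $N_\infty$.

2. Each $x_j$ lies in $N^\circ$ and is the only singular point of its fiber.

3. None of the functions $\Phi_j$ is algebraic.
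\end{lemma}

\begin{proof}
1. On $N_\infty$ the equation of $\bar N_t$ does not depend on $t$, and as $\xi$ varies it runs over a linear system without base points. Apply Bertini's theorem to each stratum.

2. By biduality, the tangent hyperplane at a generic point of $N^\circ$ is tangent at no other point of $N^\circ$. Partition $N\setminus N^\circ$ into finitely many smooth pieces, each mapped submersively onto an irreducible smooth variety in $\CC^n$ of dimension $\le n-2$. If the preimage of a hyperplane is singular at a point of such a piece, then the hyperplane belongs to the dual of this variety. By biduality again, this dual contains no component of the hypersurface dual to $A$. Together with statement 1, this shows that the bad points of $M$ lie in a subvariety of smaller dimension. Their normals form a null set.

3. Let $F=0$ be the reduced equation of $A$. For $x\in N^\circ$ and small $u$, let $\Phi(x,u)$ be the integral of the volume form over the vanishing cap at $x$ bounded by $A$ and the hyperplane $\{y:\ dF_x(y-x)=u\}$. It is defined up to sign, and $\Phi^2$ is a power series in $u$ whose coefficients are holomorphic on $N^\circ$. For $x=x_j$ it equals $\pm\Phi_j$, up to an affine change of the variable.

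For a given $d$, the linear dependence of the series $u^a\Phi^{2b}$, $0\le a,b\le d$, is expressed by the vanishing of minors. It therefore defines an analytic subset $Z_d\subset N^\circ$, and $\Phi(x,\cdot)$ is algebraic exactly when $x\in\bigcup Z_d$.

Suppose that $Z_d$ contains a component of $N^\circ$. Take a component $M_0$ of $M$ in its closure, and a direction satisfying statement 2. In this direction the volume function of the body bounded by $M_0$ is piecewise a linear combination of continuations of algebraic functions $\Phi_j$. This contradicts Theorem \ref{curve}$(a)$. So each $Z_d$ is nowhere dense. It then meets the totally real $m$-dimensional manifold $M$ in a null set, and the normals at the points of $M\cap\bigcup Z_d$ form a null set too.
\end{proof}

Fix such a direction. Shrink $U\subset\CC$ so that the pairs $(\bar N_t,N_t)$ form a locally trivial family of smooth varieties over it, and take a base point $t\in I\cap U$. Let $\Gamma$ be the class of $M\cap\{\xi\cdot x\le t\}$, and $\gamma=\partial\Gamma$. Up to sign, $\gamma$ is the cycle in condition 3. The implication $2\Rightarrow1$ is trivial.

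\smallskip
$1\Rightarrow3$. Let $g\in\pi_1(U,t)$. By the Picard--Lefschetz formula \cite{APLT}, the loop around the critical value at $x_j$ adds $\pm\langle g\gamma,\delta_j\rangle\Lambda_j$ to $g\Gamma$. So $\langle g\gamma,\delta_j\rangle\Phi_j$ is a difference of two branches of an algebraic function. By Lemma \ref{generic}.3, $\langle g\gamma,\delta_j\rangle=0$.

Let $W\subset H_{2p}(\bar N_t;\Q)$ be spanned by the monodromy orbits of all $\delta_j$. The class of $\gamma$ lies in $W$, and we have just shown that it lies in the kernel $W_0$ of the intersection form on $W$. The monodromy representation of a smooth projective family is semisimple \cite[4.2.6]{Hodge2}, so $W=W_0\oplus W_1$ with $W_1$ invariant. Since $n$ is even, the Picard--Lefschetz operator of $\delta_j$ takes $\delta_j$ to $-\delta_j$. It also fixes $W_0$ pointwise, so the $W_0$-component of $\delta_j$ is zero. Hence $W=W_1$ and $W_0=0$. Thus $\gamma=0$ in $H_{2p}(\bar N_t;\Q)$.

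\smallskip
$3\Rightarrow2$. By Stokes' theorem, $\partial V/\partial t=\int_{\gamma(t)}\beta$ for a polynomial $(n-2)$-form $\beta$. By condition 3 and the Mayer--Vietoris sequence, $\gamma$ is homologous in $N_t$ to a rational cycle lying in an arbitrarily small neighborhood of $N_\infty$. By Lemma \ref{generic}.1, the family $(\bar N_t,N_t)$ is trivial near $N_\infty$ over any given disc in $\CC$. So such a cycle extends to a continuous family of cycles over this disc, and $\partial V/\partial t$ extends to an entire function. Periods of algebraic forms have at most polynomial growth at infinity, by the regularity of the Gauss--Manin connection \cite{Reg}. Hence this function is a polynomial.

\smallskip
Finally, $M\cap X(\xi,t)$ is a totally real submanifold of half dimension in $\bar N_t$. Multiplication by $i$ identifies its tangent and normal bundles, so
$$\langle\gamma,\gamma\rangle=(-1)^p\chi(M\cap X(\xi,t))=2(-1)^p\chi(D\cap X(\xi,t)).$$
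The last equality holds because $D\cap X(\xi,t)$ is odd-dimensional. Thus condition 3 forces $\chi(D\cap X(\xi,t))=0$. In a lacuna, condition 1 holds for almost all directions that occur in it, and the topological type of the section is constant. For $n=2$ the section is a union of segments, so its Euler characteristic vanishes only if it is empty. \hfill$\Box$

\begin{thebibliography}{99}

\bibitem{ABKVY} M.~Agranovsky, J.~Boman, A.~Koldobsky, V.~Vassiliev, V.~Yaskin, {\em Algebraically integrable bodies and related properties of the Radon transform}, arXiv:2212.07510.

\bibitem{Arprob} V.I.~Arnold, {\em Arnold's Problems}, Springer and Phasis, 2004.

\bibitem{AGV} V.I.~Arnold, S.M.~Gusein-Zade, A.N.~Varchenko, {\em Singularities of Differentiable Maps}, Vols. I, II, Birkh\"auser, 1985, 1988.

\bibitem{BCR} J.~Bochnak, M.~Coste, M.-F.~Roy, {\em Real Algebraic Geometry}, Springer, 1998.

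\bibitem{Reg} P.~Deligne, {\em \'Equations diff\'erentielles \`a points singuliers r\'eguliers}, Lecture Notes in Math. 163, Springer, 1970.

\bibitem{Hodge2} P.~Deligne, {\em Th\'eorie de Hodge II}, Publ. Math. IH\'ES 40 (1971), 5--57.

\bibitem{Weil2} P.~Deligne, {\em La conjecture de Weil II}, Publ. Math. IH\'ES 52 (1980), 137--252.

\bibitem{SGA7} P.~Deligne, N.~Katz, {\em Groupes de monodromie en g\'eom\'etrie alg\'ebrique (SGA 7 II)}, Lecture Notes in Math. 340, Springer, 1973.

\bibitem{Elkik} R.~Elkik, {\em Solutions d'\'equations \`a coefficients dans un anneau hens\'elien}, Ann. Sci. \'Ecole Norm. Sup. 6 (1973), 553--603.

\bibitem{Fed} H.~Federer, {\em Geometric Measure Theory}, Springer, 1969.

\bibitem{Mal} B.~Malgrange, {\em Int\'egrales asymptotiques et monodromie}, Ann. Sci. \'Ecole Norm. Sup. 7 (1974), 405--430.

\bibitem{Newton} I.~Newton, {\em Philosophiae Naturalis Principia Mathematica}, London, 1687.

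\bibitem{Shan} J.~Shan, {\em Algebraically integrable smooth convex bodies}, arXiv:2610.19660.

\bibitem{APLT} V.A.~Vassiliev, {\em Applied Picard--Lefschetz Theory}, Amer. Math. Soc., 2002.

\bibitem{V15} V.A.~Vassiliev, {\em There are no algebraically integrable ovals in even-dimensional spaces}, arXiv:1407.7221; published as {\em Newton's lemma XXVIII on integrable ovals in higher dimensions and reflection groups}, Bull. London Math. Soc. 47 (2015), 290--300.

\bibitem{V18} V.A.~Vassiliev, {\em Lacunas and local algebraicity of volume functions}, J. Singul. 18 (2018), 350--357.

\bibitem{V19} V.A.~Vassiliev, {\em New examples of locally algebraically integrable bodies}, arXiv:1902.07235.

\end{thebibliography}

\end{document}
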